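# An elementary proof of the Green energy bounds on SO(3)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beltrán and Ferizović proved that the minimal Green energy of $N$ rotations lies between two explicit negative multiples of $N^{4/3}$, up to $O(N)$. We derive both bounds from one power series, without heat kernels, representation theory or orthogonal polynomials. The proof works for every $N$, removes the error term from the lower bound, and improves the constant in the upper bound. The same construction improves their bound for the Riesz 3-energy.

## 1. Introduction

For a kernel $f$ on $\mathrm{SO}(3)$, let $\mathcal E_f(N)$ be the infimum of the energy $\sum_{a\ne b}f(x_a,x_b)$ over sets of $N$ rotations. Let $G$ be the Green function of the Laplace–Beltrami operator. We normalize as in [BF]: Haar measure has mass 1 and the eigenvalues are $\ell(\ell+1)$. Let $R(\alpha,\beta)=\|\alpha-\beta\|_F^{-3}$. We write $H_n=\sum_{j\le n}1/j=\log n+\gamma+O(1/n)$.

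### Known results

For $N=\binom{2L+3}{3}$, Beltrán and Ferizović [BF, Theorem 1.2] proved

$$-3\pi^{1/3}N^{4/3}+O(N)\le \mathcal E_G(N)\le-4\left(\tfrac34\right)^{4/3}N^{4/3}+O(N),\tag{A}$$

with the lower bound valid for all $N$. They also proved [BF, Theorem 1.1]

$$12\sqrt2\,\pi\,\mathcal E_R(N)\le N^2\log N+\left(3\gamma+\log384-\tfrac{21}4\right)N^2+O(N^{5/3}\log N).\tag{B}$$

Their lower bound follows Elkies's heat kernel method and uses Wigner functions and the parabolic maximum principle. Their upper bounds use the harmonic ensemble and several integrals of squared Gegenbauer polynomials.

Anderson, Dostert, Grabner, Matzke and Stepaniuk [ADGMS] extended both methods to projective spaces, using Jacobi polynomials. On $\mathbb{RP}^3\cong\mathrm{SO}(3)$ they recover the constants in (A). They also obtain the order of the upper bound by jittered sampling, with no explicit constant.

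Beltrán, de la Torre and Lizarte [BTL] improved the constant $3\pi^{1/3}=4.393\ldots$ to $\frac{12}5(3\pi/4)^{2/3}=4.249\ldots$, with error $o(N^{4/3})$. They smear the points over balls, and use the positive definiteness of $G$ and mean value formulas for it.

### Results

**Theorem 1.** *For every $N\ge2$,*
$$-3\pi^{1/3}N^{4/3}\le\mathcal E_G(N)\le-(2+\log4-\gamma)N^{4/3}+O(N).$$

This implies (A), because $2+\log4-\gamma=2.809\ldots$ and $4(3/4)^{4/3}=2.725\ldots$

**Theorem 2.** *For every $N\ge2$,*
$$12\sqrt2\,\pi\,\mathcal E_R(N)\le N^2\log N+\Big(\tfrac32\gamma+6\log2-3+\tfrac{3\zeta(3)}{2\pi^2}\Big)N^2+O(N^{5/3}).$$

This implies (B), because the coefficient of $N^2$ is $2.207\ldots$ in place of $2.432\ldots$

Sections 2–4 contain the whole proof of Theorem 1, including the computation of $G$. In quaternion coordinates, $G+1$ is a power series in the inner product, with positive coefficients. For the lower bound we truncate this series, and the resulting sums telescope. For the upper bound we place $q$ equally spaced points on each of $q^2$ random circles, and only harmonic numbers appear.

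Section 5 proves Theorem 2. Section 6 contains two complements that the proofs do not need.

### Credit

The inequality (6) below is due to Sidelnikov and Welch [S, W]. Brauchart [B] and Bilyk and Brauchart [BB] applied it term by term to logarithmic and Riesz kernels on spheres.

Equally spaced points on Hopf circles were used by Beltrán and Etayo [BE] for the Riesz 2-energy of odd-dimensional spheres. Beltrán, Carrasco, Ferizović and López-Gómez [BCFL] used them for the logarithmic energy of $\mathrm{SO}(3)$. Our circles lie over the spherical ensemble [AZ].

What is new here is the use of the series (4), which makes both ideas elementary for $G$, together with the improved upper bounds.

## 2. The Green function

Unit quaternions identify $\mathrm{SO}(3)$ with $S^3/\{\pm1\}$, where $S^3\subset\mathbb R^4=\mathbb C^2$. Haar measure becomes the uniform probability measure $\mu$, and the Laplace–Beltrami operator becomes $\Delta=-\frac14\Delta_{S^3}$ on even functions. The Green function is characterized by having mean zero and satisfying
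$$\int G(x,y)\,\Delta\psi(y)\,d\mu(y)=\psi(x)-\int\psi\,d\mu\tag{1}$$
for all smooth even $\psi$.

Let $\langle x,y\rangle$ be the Hermitian product on $\mathbb C^2$, and put
$$t=x\cdot y=\operatorname{Re}\langle x,y\rangle,\qquad u=|\langle x,y\rangle|^2,\qquad\theta=\arccos|t|.$$
The rotation angle between $x$ and $y$ is $2\theta$. Integrals of functions of $t,u,\theta$ are taken in $y$ and do not depend on $x$.

Let
$$w_0=1,\qquad w_k=\frac{2\cdot4\cdots(2k)}{1\cdot3\cdots(2k-1)}.$$
We use Wallis's classical formulas:
$$\frac1{2\pi}\int_0^{2\pi}\cos^{2k}\phi\,d\phi=\frac1{w_k},\qquad \int_0^1(1-s^2)^{k-1}ds=\frac{w_k}{2k},\qquad \frac{w_k^2}{2k+1}\le\frac\pi2.\tag{2}$$

Take $x=(1,0)$ and $y=(\sqrt u\,e^{i\phi},\sqrt{1-u}\,e^{i\phi'})$. Under $\mu$, the coordinates $u\in[0,1]$, $\phi$ and $\phi'$ are independent and uniform. Since $t=\sqrt u\cos\phi$,
$$\int t^{2k}u^n\,d\mu=\frac1{w_k\,(k+n+1)}.\tag{3}$$
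In particular, $P_k=(k+1)w_k\,t^{2k}$ is a probability density.

**Lemma 3.** *For $\theta>0$,*
$$G+1=\sum_{k\ge1}\frac{P_k}{k(k+1)}=\sum_{k\ge1}\frac{w_k}{k}\,t^{2k}=(\pi-2\theta)\cot\theta.\tag{4}$$

*Proof.* If $F$ is homogeneous of degree $d$, then $\Delta_{S^3}F=\Delta_{\mathbb R^4}F-d(d+2)F$ on $S^3$. Apply this to $t^{2k}$, whose Euclidean Laplacian is $2k(2k-1)t^{2k-2}$. Using $(2k-1)w_k=2k\,w_{k-1}$, we get
$$\Delta P_k=k(k+1)(P_k-P_{k-1}).$$
Hence
$$\Delta\sum_{k=1}^m\frac{P_k-1}{k(k+1)}=P_m-1.$$
The sum has mean zero, and it converges in $L^1$ because $\|P_k-1\|_1\le2$. The probability densities $P_m$ tend to $0$ uniformly away from $\pm x$. So the limit of the sum satisfies (1), which proves the series formulas.

By (2) and the geometric series,
$$\sum_{k\ge1}\frac{w_k}{k}t^{2k}=\int_0^1\frac{2t^2\,ds}{1-t^2+t^2s^2}=(\pi-2\theta)\cot\theta.\qquad\blacksquare$$

Since $\cot\theta\le1/\theta$, it follows that
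$$G\le\pi/\theta-3.\tag{5}$$

## 3. The lower bound

Let $x_1,\dots,x_N\in S^3$. The tensor $T=\int y^{\otimes2k}\,d\mu(y)$ satisfies $x^{\otimes2k}\cdot T=\int t^{2k}d\mu=\|T\|^2$ for every $x\in S^3$. Expanding $\|\sum_a x_a^{\otimes2k}-NT\|^2\ge0$ therefore gives
$$\sum_{a,b}P_k(x_a,x_b)\ge N^2.\tag{6}$$
The diagonal terms contribute $N(k+1)w_k$ to this sum.

All terms of the series (4) are nonnegative, so we may keep only the first $m$. Since $w_k/k=2(w_k-w_{k-1})$, the resulting sums telescope:
$$\sum_{a\ne b}G(x_a,x_b)\ge-N(N-1)+\sum_{k=1}^m\Big(\frac{N^2}{k(k+1)}-\frac{Nw_k}{k}\Big)=3N-\frac{N^2}{m+1}-2Nw_m.$$
By (2), $w_m\le\sqrt{\pi m+\pi/2}\le\sqrt{\pi m}+\frac32$. With $m=\lfloor(N^2/\pi)^{1/3}\rfloor$ we obtain
$$\mathcal E_G(N)\ge-\frac{N^2}{m+1}-2N\sqrt{\pi m}\ge-3\pi^{1/3}N^{4/3}.\qquad\blacksquare$$

## 4. The upper bound

**Lemma 4.** *Let $f=f(\theta)$ be continuous and bounded below on $(0,\pi/2]$. Let $M,q\ge2$ be integers, and put $N=Mq$ and $\theta_j=\frac\pi q\min(j,q-j)$. Then*
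$$\mathcal E_f(N)\le N^2\int f\cdot(1-u^{M-1})\,d\mu+N\sum_{j=1}^{q-1}f(\theta_j).\tag{7}$$

*Proof.* The monomials
$$\varphi_\nu(\xi,\eta)=\sqrt{M\tbinom{M-1}{\nu}}\;\xi^\nu\eta^{M-1-\nu},\qquad0\le\nu<M,$$
are orthonormal on $S^3$, by the beta integral in the coordinates used for (3). By the binomial theorem,
$$\sum_\nu\varphi_\nu(x)\overline{\varphi_\nu(y)}=M\langle x,y\rangle^{M-1}.$$

Choose $z_1,\dots,z_M\in S^3$ with joint density $|\det(\varphi_\nu(z_a))|^2/M!$. Expand the determinant and its conjugate over permutations, and integrate out $z_3,\dots,z_M$. By orthonormality, only pairs of permutations that agree at $3,\dots,M$ survive. Thus $(z_1,z_2)$, and by symmetry every pair, has density
$$\frac{(M-2)!}{M!}\sum_{\nu,\lambda}\Big(|\varphi_\nu(x)\varphi_\lambda(y)|^2-\varphi_\nu(x)\varphi_\lambda(y)\overline{\varphi_\lambda(x)\varphi_\nu(y)}\Big)=\frac M{M-1}\,(1-u^{M-1}).$$
By (3) this has total mass 1, which confirms the normalization.

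Now take the $N$ points
$$e^{i\pi j/q}z_a,\qquad 1\le a\le M,\quad0\le j<q.$$
They are almost surely distinct modulo $\pm1$.

Multiplying $x$ or $y$ by a phase does not change $u$. So each of the $q^2M(M-1)$ ordered pairs on different circles has the density above. On its own circle, each point sees the others at the angles $\theta_1,\dots,\theta_{q-1}$. The expected energy is therefore the right side of (7). $\blacksquare$

Apply the lemma with $f=G$, $M=q^2$ and $N=q^3$. By (3) and (4),
$$\int(G+1)\,u^{M-1}d\mu=\sum_{k\ge1}\frac1{k(k+M)}=\frac{H_M}M.$$
Since $\int G\,d\mu=0$ and $\int u^{M-1}d\mu=1/M$, the first term of (7) equals $-Nq(H_M-1)$. By (5),
$$\sum_{j=1}^{q-1}G(\theta_j)\le2qH_{\lfloor q/2\rfloor}-3(q-1).$$
Hence
$$\mathcal E_G(N)\le Nq\big(2H_{\lfloor q/2\rfloor}-H_{q^2}-2\big)+3N=-(2+\log4-\gamma)N^{4/3}+O(N).$$

It remains to treat $N$ that is not a cube. Averaging over the $N$-point subsets of an $N'$-point set gives
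$$\mathcal E_f(N)\le\frac{N(N-1)}{N'(N'-1)}\,\mathcal E_f(N')\qquad(2\le N\le N').\tag{8}$$
Take $N'=\lceil N^{1/3}\rceil^3=N(1+O(N^{-1/3}))$. This changes the bound by $O(N)$ and completes the proof of Theorem 1. $\blacksquare$

## 5. The Riesz energy: proof of Theorem 2

A rotation by $2\theta$ has trace $1+2\cos2\theta$. So
$$\|\alpha-\beta\|_F^2=6-2\operatorname{tr}(\alpha^{-1}\beta)=8\sin^2\theta.$$
We apply Lemma 4 to $f=12\sqrt2\,\pi R=\frac{3\pi}4\sin^{-3}\theta$, again with $M=q^2$ and $N=q^3$.

Since $f=\frac{3\pi}4\theta^{-3}+O(\theta^{-2})$,
$$\sum_{j=1}^{q-1}f(\theta_j)\le\frac{3\zeta(3)}{2\pi^2}N+O(q^2).\tag{9}$$

For the integral in (7), use real coordinates $x=(1,0,0,0)$ and $\pm y=(\cos\theta,\,v\sin\theta)$ with $v\in S^2$. The angle $\theta$ has density $\frac4\pi\sin^2\theta$ on $[0,\pi/2]$. Independently, $r=|v_1|$ is uniform on $[0,1]$. With $c=\cos\theta$, the weighted AM–GM inequality gives
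$$u=(1-r^2)c^2+r^2\ge c^{2(1-r^2)}.$$
Since $u^{M-1}\ge u^M$, we obtain
$$\int f\cdot(1-u^{M-1})\,d\mu\le3\int_0^1h\big(M(1-r^2)\big)\,dr,\qquad h(s)=\int_0^1\frac{1-c^{2s}}{1-c^2}\,dc.$$

The function $h$ increases from $h(0)=0$. At positive integers,
$$h(n)=1+\tfrac13+\dots+\tfrac1{2n-1}=\tfrac12(\log4n+\gamma)+O(1/n).$$
Hence $h(s)=\frac12(\log4s+\gamma)+O(s^{-1/2})$ for all $s>0$. Now $(1-r^2)^{-1/2}$ is integrable and $\int_0^1\log(1-r^2)\,dr=2\log2-2$. Therefore
$$\int f\cdot(1-u^{M-1})\,d\mu\le\log N+\tfrac32\gamma+6\log2-3+O(1/q).\tag{10}$$
Inserting (9) and (10) into (7) proves Theorem 2 for cubes, and (8) extends it to all $N$. $\blacksquare$

## 6. Two complements

### 6.1. A sharper constant

Using a deep theorem to choose the circles gives
$$\limsup_{N\to\infty}N^{-4/3}\mathcal E_G(N)\le-4.21.$$
This is within one percent of the lower bound $-4.249\ldots$ of [BTL].

Bétermin and Sandier [BS] proved that, for some constant $C\le-0.0556$,
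$$\min_{p_1,\dots,p_M\in S^2}\sum_{a\ne b}\log\frac1{|p_a-p_b|}=\left(\tfrac12-\log2\right)M^2-\tfrac12M\log M+CM+o(M).$$
Lift a minimizer through the Hopf map to points $z_a\in S^3$ with independent uniform phases. Then $|p_a-p_b|^2=4(1-u(z_a,z_b))$. Form the $N=Mq$ points $e^{i\pi j/q}z_a$ as before.

By (2) and (4), the average of $G$ over a phase is $\sum_{k\ge1}u^k/k-1=-\log(1-u)-1$. So the pairs on different circles have expected energy
$$Nq\,\big(-\log M+2C+1-\log4+o(1)\big).$$

The function $G(\theta)-\pi/\theta$ extends continuously to $[0,\pi/2]$, where its integral in $d\theta$ is $-\pi\log\pi-\pi/2$. By Riemann sums, the pairs on a common circle contribute
$$Nq\,\big(2\log(q/2\pi)+2\gamma-1+o(1)\big).$$

The total is $Nq\,(\log(q^2/M)-A+o(1))$, where $A=2\log4\pi-2\gamma-2C>4.018$. For $M=\lfloor e^{3-A}q^2\rfloor$ this equals $-(3e^{A/3-1}+o(1))N^{4/3}$, and $3e^{A/3-1}>4.21$. Inequality (8) covers the remaining $N$.

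### 6.2. The harmonic ensemble

For completeness, we compute the expected Green energy of the process used in [BF]. We also give a short form of their variance argument [BF, Theorem 1.3].

The process has $N=\binom{2L+3}3$ points, intensity $N$ and pair intensity $N^2-K^2$, where
$$K=\sum_{\ell=0}^L(2\ell+1)\frac{\sin(2\ell+1)\theta}{\sin\theta}.$$
Put $n=2L+2$, so that $6N=n(n^2-1)$, and let
$$D(\theta)=\frac{\sin n\theta}{\sin\theta}=2\sum_{\ell=0}^L\cos(2\ell+1)\theta.$$
In the variable $\theta\in[0,\pi/2]$ we have $K^2d\mu=\frac1\pi D'^2d\theta$. Parseval's identity gives $\int D^2d\theta=\pi n/2$ and $\int D'^2d\theta=\pi N$.

*Energy.* Differentiating $D\sin\theta=\sin n\theta$ twice gives $D''+2\cot\theta\,D'+(n^2-1)D=0$. So $S=D'^2+(n^2-1)D^2$ satisfies
$$S'=-4\cot\theta\,D'^2,\qquad S(0)=6nN,\qquad\int_0^{\pi/2}S\,d\theta=4\pi N.$$
By (4) and integration by parts,
$$\int(G+1)K^2d\mu=-\frac1{4\pi}\int_0^{\pi/2}(\pi-2\theta)S'\,d\theta=\tfrac32nN-2N=(3L+1)N.$$
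The expected Green energy $-\int GK^2d\mu$ is thus exactly $-3LN$. This is $-4(3/4)^{4/3}N^{4/3}+O(N)$, the right side of (A).

*Variance.* Let $B$ be a ball of radius $\varepsilon$ for the rotation angle. The number of points in $B$ has mean $N\mu(B)$ and variance
$$N\mu(B)-\iint_{B\times B}K^2=\iint_{B\times B^c}K^2.$$
If $x\in B$ and $y\notin B$ are at angle $\theta$, then $x$ lies in a boundary shell of $B$ of measure at most $\varepsilon^2\theta/\pi$. Also $|D'|\le\min(n^2,\,2n/\sin\theta)$. So the variance is at most
$$\frac{\varepsilon^2}{\pi^2}\int_0^{\pi/2}\theta\,D'^2\,d\theta=O(\varepsilon^2n^2\log n)=O(\varepsilon^2N^{2/3}\log N).$$

## References

- [ADGMS] A. Anderson, M. Dostert, P. J. Grabner, R. W. Matzke, T. A. Stepaniuk, *Riesz and Green energy on projective spaces*, arXiv:2204.04015.
- [AZ] K. Alishahi, M. Zamani, *The spherical ensemble and uniform distribution of points on the sphere*, Electron. J. Probab. 20 (2015), no. 23.
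- [B] J. S. Brauchart, *Logarithmic and Riesz energy on the sphere: better bounds via elementary methods*, in Recent Advances in Approximation and Potential Theory, 2026.
- [BB] D. Bilyk, J. S. Brauchart, *On the lower bounds for the spherical cap discrepancy*, arXiv:2502.15984.
- [BCFL] C. Beltrán, F. Carrasco, D. Ferizović, P. R. López-Gómez, *Points on SO(3) with low logarithmic energy*, arXiv:2506.13388.
- [BE] C. Beltrán, U. Etayo, *The projective ensemble and distribution of points in odd-dimensional spheres*, Constr. Approx. 48 (2018), 163–182.
- [BF] C. Beltrán, D. Ferizović, *Approximation to uniform distribution in SO(3)*, arXiv:1901.10840.
- [BS] L. Bétermin, E. Sandier, *Renormalized energy and asymptotic expansion of optimal logarithmic energy on the sphere*, Constr. Approx. 47 (2018), 39–74.
- [BTL] C. Beltrán, V. de la Torre, F. Lizarte, *Lower bound for the Green energy of point configurations in harmonic manifolds*, arXiv:2212.12526.
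- [S] V. M. Sidelnikov, *New bounds for densest packing of spheres in n-dimensional Euclidean space*, Mat. Sbornik 95 (1974), 148–158.
- [W] L. R. Welch, *Lower bounds on the maximum cross correlation of signals*, IEEE Trans. Inform. Theory 20 (1974), 397–399.
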